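\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HQ}{\mathsf{HQ}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sHom}{\operatorname{\mathcal{H}\!\mathit{om}}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\Bd}{\mathbf{d}}
\newcommand{\Bq}{\mathbf{q}}
\newcommand{\Bz}{\mathbf{z}}
\newcommand{\Beps}{\boldsymbol{\varepsilon}}
\newcommand{\CE}{\mathcal{E}}
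\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fH}{\mathfrak{H}}

\title[Hyperquot schemes and Hecke modifications]
{The Vafa--Intriligator formula for Hyperquot schemes via Hecke modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Ontani, Sinha and Xu for virtual
intersection numbers on Hyperquot schemes of a curve, including its
equivariant form. Modifying one subsheaf at one point gives two linear
relations among intersection numbers. The first yields the Bethe equations,
and the second a first-order differential equation for the contribution of
each solution. The genus enters these relations only through the degree of
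the canonical bundle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $C$ is a smooth connected projective complex curve of genus $g$
with a chosen point $p$, and $V$ is a vector bundle of rank $n$ and degree
zero on it. We fix ranks
\[
0=r_0<r_1\le r_2\le\dots\le r_k\le r_{k+1}=n,
\]
with repetitions allowed. For $\Bd\in\BZ^k$, the Hyperquot scheme $\HQ_\Bd$
is the projective scheme of flags of subsheaves
\[
E_1\subset\dots\subset E_k\subset V,\qquad
\operatorname{rank}E_j=r_j,\quad \deg(V/E_j)=d_j.
\]
It carries a virtual fundamental class \cite{CKM,MR}, and $\HQ_\Bd\times C$
carries universal bundles
$0=\CE_0\subset\CE_1\subset\dots\subset\CE_{k+1}=V$.

For $k=1$, the integrals of the Chern classes of these bundles at $p$ are
given by the Vafa--Intriligator formula \cite{Be,MO}. Ontani, Sinha and Xu
\cite{OSX} found the formula for every $k$, and proved it by evaluating and
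summing the contributions of the torus-fixed loci in all degrees. In this
article we deduce it from a comparison of neighbouring degrees. The only
integrals that we evaluate directly are those on the flag variety.

\subsection{Statement of the formula}

Take variables $\Bz_j=(z_{1,j},\dots,z_{r_j,j})$ for $1\le j\le k$. We call
$j$ the \emph{level} of the index $a=(s,j)$, and write $b\sim a$ when $b\ne a$
and the two indices have the same level. Put
$\partial_a=\partial/\partial z_a$. The group $W=\prod_jS_{r_j}$ permutes the
variables within each level, and $\Lambda=\BC[\Bz]^W$ is its ring of
invariants. For $G\in\Lambda$, substituting the Chern roots of $\CE_j^\vee$
for $\Bz_j$ gives a class $G(\CE)$ on $\HQ_\Bd\times C$. Its restriction to
$\HQ_\Bd\times\{p\}$ is denoted $G(\CE_p)$.

Given $\Beps\in\BC^n$ and $\Bq\in\BC^k$, set $R_0=1$,
$R_{k+1}(X)=\prod_{i=1}^n(X-\varepsilon_i)$, and for $1\le j\le k$
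\[
R_j(X)=\prod_{s=1}^{r_j}(X-z_{s,j}),\qquad
P_j(X)=R_{j+1}(X)+(-1)^{r_j-r_{j-1}}q_jR_{j-1}(X).
\]

\begin{definition}
The \emph{Bethe equations} are
\begin{equation}\label{eq:bethe}
P_j(z_{s,j})=0\qquad(1\le j\le k,\ 1\le s\le r_j).
\end{equation}
A solution $\zeta=(\zeta_a)$ is \emph{non-degenerate} if $\zeta_a\ne\zeta_b$
whenever $a\sim b$. In that case we put
\[
J(\zeta)=\prod_a\prod_{b\sim a}\frac1{\zeta_a-\zeta_b}\cdot
\det\left(\frac{\partial P_j(z_{s,j})}{\partial z_{s',j'}}\right)
\bigg|_{\Bz=\zeta}.
\]
\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{OSX}}]\label{thm:main}
Let $\Beps=0$. For all $\Bq$ in a nonempty Zariski open subset of
$(\BC^*)^k$ and all $G\in\Lambda$,
\begin{equation}\label{eq:main}
\sum_{\Bd\in\BN^k}\Bq^\Bd\int_{[\HQ_\Bd]^\vir}G(\CE_p)
=\frac1{r_1!\cdots r_k!}\sum_\zeta G(\zeta)\,J(\zeta)^{g-1},
\end{equation}
where $\zeta$ runs over the non-degenerate solutions of \eqref{eq:bethe}.
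\end{theorem}

The choice $G=\prod_{i,j}e_i(\Bz_j)^{m_{i,j}}$ gives the insertion
$\prod_{i,j}c_i(\CE_{j|p}^\vee)^{m_{i,j}}$ of \cite{OSX}. We also prove the
equivariant version.

\begin{theorem}[{\cite[Theorem 3.2]{OSX}}]\label{thm:equivariant}
Let $V=M_1\oplus\dots\oplus M_n$ be a sum of line bundles of degree zero, and
let $T=(\BC^*)^n$ act on $M_i^\vee$ with weight $\varepsilon_i$. Then
\eqref{eq:main} holds for the $T$-equivariant integrals, for all
$(\Beps,\Bq)$ in a Zariski open set $U\subset\BC^n\times(\BC^*)^k$ that meets
$\{\Beps=0\}$.
\end{theorem}

\subsection{Related work}

To our knowledge, \cite{OSX} contains the only earlier proof that covers all
genera and all ranks. It extends the virtual localization argument of
Marian--Oprea \cite{MO}. For maps from $\BP^1$ to a flag variety, Ontani
\cite{On} had obtained the formula by abelianization. No result of \cite{OSX}
is assumed below, but three ideas come from there: deforming $V$ in order to
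introduce equivariant parameters, the rescaling in Lemma~\ref{lem:count}, and
the analytic continuation from small $\Bq$ at the end of the proof.

The correspondence that we use is well known in representation theory. It was
studied for flags of sheaves on $\BP^1$ by Finkelberg--Kuznetsov \cite{FK},
for Quot schemes of points on any curve by Marian--Negu\c t \cite{MN}, for
Hyperquot schemes of points by Kaushik \cite{Ka}, and for virtual classes of
arbitrary Quot schemes by Jindal--Lim \cite{JL}. In particular, its two
descriptions by projective bundles, which differ by a twist by $\omega_C$, are
known from \cite{MN,Ka} when all ranks equal $n$. The idea of constraining a
generating function by applying such correspondences to fundamental classes
underlies the Whittaker vectors of \cite{BFFR,BDGHK}. Rasul \cite{Ra} obtains
other relations among integrals on Quot schemes, the Virasoro constraints, by
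wall-crossing. The factorization of $J$ used in Lemma~\ref{lem:calculus} is
the physicists' expression for the handle-gluing operator \cite{NS}. What we
add is the observation that the correspondence gives a differential equation
which determines the contribution of each Bethe solution in every genus.

\subsection{Sketch of proof}

Let $\mu(G)$ be the left side of \eqref{eq:main}. Replace $E_j$ by a subsheaf
of colength one, and integrate in two ways over the space of such
modifications. If the modification takes place at the fixed point $p$, we find
that $\mu$ vanishes on the ideal of the Bethe equations. Hence
$\mu(G)=\sum_\zeta w(\zeta)G(\zeta)$ for certain weights $w(\zeta)$, one for
each $W$-orbit of non-degenerate solutions. If the point moves over $C$, a
correction proportional to $\deg\omega_C=2g-2$ appears, and it gives
\[
Dw=(g-1)\,w\,D\log J,\qquad D=\sum_jq_j\frac{\partial}{\partial q_j}.
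\]
At $\Bq=0$ only the flag variety contributes, and there $w=J^{g-1}$. So
$w=J^{g-1}$ everywhere.

This argument treats all genera at once. It replaces virtual localization, the
description of the fixed loci and their normal bundles, the calculus of theta
classes on products of symmetric powers of $C$, and the Lagrange--B\"urmann
summation.

\section{Virtual fundamental class}\label{sec:virtual}

\subsection{Obstruction theory}

Let $\fB$ be a smooth algebraic stack, $\CG$ a vector bundle on $\fB\times C$,
and $\pi$ the projection to $\fB$. Write $\Sec(\CG)$ for the stack of pairs
$(b,s)$ with $s\in H^0(C,\CG_b)$, and let $M\subset\Sec(\CG)$ be an open
substack which is a projective scheme. The complex $(R\pi_*\CG)^\vee$ is a
perfect obstruction theory for $M$ over $\fB$. Its virtual class \cite{BF} has
the following standard description.

After shrinking $\fB$ around the image of $M$, choose a vector bundle
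$\CG^+\supset\CG$ such that $R^1\pi_*\CG^+=0$ and $\CG^+/\CG$ is flat with
finite support over $\fB$. For example, $\CG(mp)$ with $m\gg0$ will do. On the
total space $Y$ of $\pi_*\CG^+$, the bundle $\CQ=\pi_*(\CG^+/\CG)$ has a
tautological section with zero locus $\Sec(\CG)$. For any choice of $\CG^+$,
\begin{equation}\label{eq:vir}
[M]^\vir=0_\CQ^![Y]\big|_M .
\end{equation}
Here $0^!$ is the refined Gysin map \cite[Chapter 6]{Fu}; see \cite{Kr} for
stacks. Since Gysin maps commute with flat pullback, so does \eqref{eq:vir}
under a smooth base change of $\fB$. All of this holds equivariantly when a
torus acts on $\CG$.

The virtual class of $\HQ_\Bd$ \cite{CKM,MR} is the following case, as recalled
in \cite[Section 2.1]{OSX}. The base $\fB_\Bd$ is the stack of tuples of
bundles $(E_1,\dots,E_k)$ of ranks $r_j$ and degrees $-d_j$, the bundle is
\begin{equation}\label{eq:G}
\CG=\bigoplus_{j=1}^k\sHom(\CE_j,\CE_{j+1}),
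\end{equation}
and $\HQ_\Bd\subset\Sec(\CG)$ is the locus where all $k$ maps of sheaves are
injective. The virtual tangent complex is the cone of
$\bigoplus_{j=1}^kR\pi_*\sHom(\CE_j,\CE_j)\to R\pi_*\CG$. Its rank is
\begin{equation}\label{eq:vdim}
(1-g)\sum_{j=1}^kr_j(r_{j+1}-r_j)+\sum_{j=1}^kd_j(r_{j+1}-r_{j-1}).
\end{equation}

We need one compatibility property of the general construction.

\begin{lemma}\label{lem:compatible}
Let $i\colon\fB\to\fB\times C$ be a section of $\pi$, and let $\CG''\subset\CG$
be a vector bundle with $\CG/\CG''=i_*\CN$ for a vector bundle $\CN$ on $\fB$.
Then the virtual class of $M''=M\cap\Sec(\CG'')$ pushes forward to
$e(\CN)\cap[M]^\vir$.
\end{lemma}

\begin{proof}
Use the same $\CG^+$ for both bundles. With $\CQ''=\pi_*(\CG^+/\CG'')$ we have
an exact sequence $0\to\CN\to\CQ''\to\CQ\to0$. The zero section of $\CQ''$
factors as $Y\to\CN\to\CQ''$, and the second map is the flat pullback of the
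zero section of $\CQ$. Hence $0^!_{\CQ''}=0_\CN^!\,0_\CQ^!$ by
\cite[Theorems 6.2 and 6.5]{Fu}. Over $M$ the tautological section of $\CQ''$
is a section of $\CN$ with zero locus $M''$. Thus
$[M'']^\vir=0_\CN^![M]^\vir$, which pushes forward to $e(\CN)\cap[M]^\vir$.
\end{proof}

\subsection{Reduction to the trivial bundle}

\begin{lemma}\label{lem:trivial}
The integrals in Theorems~\ref{thm:main} and~\ref{thm:equivariant} do not
change when $V$ is replaced by $\CO_C^{\oplus n}$.
\end{lemma}

\begin{proof}
Suppose that $V$ varies in a family over a smooth connected variety $B$.
Applying \eqref{eq:vir} over $\fB_\Bd\times B$ gives a class on the relative
Hyperquot scheme whose Gysin restriction to each fibre is the virtual class.
So the integrals are constant in the family
\cite[Theorem 6.4 and Section 10.2]{Fu}.

For Theorem~\ref{thm:equivariant}, move each $M_i$ to $\CO_C$ in $\Pic^0(C)$.
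For Theorem~\ref{thm:main}, take $m>0$ such that $V(mp)$ and
$\CO_C^{\oplus n}(mp)$ are globally generated. In either bundle, $n-1$ general
sections are independent at every point of $C$. Both bundles are therefore
extensions of a line bundle of degree $nm$ by $\CO_C^{\oplus(n-1)}$. These
extensions form a family parametrized by a vector bundle over $\Pic^{nm}(C)$.
\end{proof}

From now on $V=\CO_C^{\oplus n}$, and all classes are $T$-equivariant with
complex coefficients. The Chern roots of $V^\vee$ are
$\varepsilon_1,\dots,\varepsilon_n$. Let $\Fl$ be the variety of flags of
subspaces of $\BC^n$ of dimensions $r_1,\dots,r_k$.

\begin{lemma}\label{lem:degreezero}
We have $\HQ_0=\Fl$ and $[\HQ_0]^\vir=e(T_\Fl)^g\cap[\Fl]$.
\end{lemma}

\begin{proof}
A subsheaf of $V$ has degree at most zero, with equality only for a constant
subbundle. So the embedding $\Fl\subset\HQ_0$ is bijective. The virtual tangent
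complex restricts on $\Fl$ to $T_\Fl\otimes R\Gamma(C,\CO_C)$. Hence the Zariski
tangent spaces agree, $\HQ_0=\Fl$, and the obstruction bundle is
$T_\Fl\otimes H^1(C,\CO_C)$. On a smooth scheme the virtual class is the Euler
class of the obstruction bundle \cite[Proposition 5.6]{BF}.
\end{proof}

\section{Hecke modifications}\label{sec:hecke}

\subsection{Two relations}

For $G,F\in\Lambda$ define
\[
\mu(G)=\sum_{\Bd\in\BZ^k}\Bq^\Bd\int_{[\HQ_\Bd]^\vir}G(\CE_p),\qquad
\nu(G,F)=\sum_{\Bd\in\BZ^k}\Bq^\Bd\int_{[\HQ_\Bd]^\vir\times[C]}G(\CE_p)F(\CE).
\]
If $\HQ_\Bd$ is nonempty, then all $d_j\ge0$, and $d_j\le d_{j-1}$ whenever
$r_j=r_{j-1}$. By \eqref{eq:vdim}, only finitely many such $\Bd$ have virtual
dimension below a given bound. So $\mu$ and $\nu$ take values in
$\BC[\Beps,\Bq]$, and we extend them linearly over this ring.

For an index $a$ of level $j$, put
\begin{equation}\label{eq:AB}
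A_a=\frac{R_{j+1}(z_a)}{\prod_{b\sim a}(z_a-z_b)},\qquad
B_a=q_j\,\frac{(-1)^{r_{j-1}}R_{j-1}(z_a)}{\prod_{b\sim a}(z_b-z_a)},
\end{equation}
and
\[
f_a=A_a-B_a=\frac{P_j(z_a)}{\prod_{b\sim a}(z_a-z_b)}.
\]
At a non-degenerate solution all $f_a$ vanish, and
\begin{equation}\label{eq:Jf}
J=\det(\partial_bf_a).
\end{equation}
Call a family of polynomials $(\varphi_a)$ in $\BC[\Bz]$ \emph{symmetric} if
$\sigma(\varphi_a)=\varphi_{\sigma(a)}$ for all $\sigma\in W$. For such a
family, $\sum_a\varphi_aA_a$ and $\sum_a\varphi_aB_a$ are $W$-invariant
polynomials, because multiplying them by the Vandermonde determinants of all
levels gives alternating polynomials.

\begin{theorem}\label{thm:relations}
For every symmetric family $(\varphi_a)$ and every $G\in\Lambda$,
\begin{align}
\mu\Bigl(\sum_a\varphi_af_a\Bigr)&=0,\label{eq:R1}\\
\nu\Bigl(G,\sum_a\varphi_af_a\Bigr)&=
\mu\Bigl(\sum_aB_a\bigl(\varphi_a\,\partial_aG
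+(2-2g)\,G\,\partial_a\varphi_a\bigr)\Bigr).\label{eq:R2}
\end{align}
\end{theorem}

\subsection{The correspondence}

Fix a level $j$ and a degree $\Bd\in\BZ^k$, and obtain $\Bd'$ from $\Bd$ by
increasing $d_j$ by one. Let $\fH$ be the stack of tuples
$(E_1,\dots,E_k)\in\fB_\Bd$ together with a subsheaf $E_j'\subset E_j$ of
colength one. The support of the quotient defines $x\colon\fH\to C$. If $i$ is
the graph of $x$, then $\CE_j/\CE_j'=i_*\CL$ for a line bundle $\CL$ on $\fH$.
Restriction to the graph, indicated by a subscript $x$, gives an exact sequence
\begin{equation}\label{eq:four}
0\to\CL'\to\CE'_{j|x}\to\CE_{j|x}\to\CL\to0,\qquad
\CL'=\CL\otimes x^*\omega_C,
\end{equation}
since $x^*\omega_C$ is the conormal bundle of the graph. Let $\CK$ be the image
of the middle map, a bundle of rank $r_j-1$. We write $\CE'$ for the tuple
$\CE$ with $\CE_j$ replaced by $\CE_j'$.

The stack $\fH$ is a projective bundle in two ways. Over $\fB_\Bd\times C$ it
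parametrizes the quotient lines $\CL$ of $\CE_j$. Over $\fB_{\Bd'}\times C$ it
parametrizes the lines $\CL'$ in $\CE_j'$. Base change gives projective bundles
\[
\BP\to\HQ_\Bd\times C,\qquad \BP'\to\HQ_{\Bd'}\times C,
\]
with relative tangent bundles $\sHom(\CK,\CL)$ and $\sHom(\CL',\CK)$. Let $\CG$
and $\CG'$ be the bundles \eqref{eq:G} on $\fH\times C$ formed from $\CE$ and
$\CE'$. Then $\BP$ and $\BP'$ are the loci of injective maps in $\Sec(\CG)$ and
$\Sec(\CG')$. Their virtual classes are the flat pullbacks of
$[\HQ_\Bd]^\vir\times[C]$ and $[\HQ_{\Bd'}]^\vir\times[C]$.

Form a third bundle $\CG''$ by taking the two summands of \eqref{eq:G} that
involve level $j$ to be $\sHom(\CE_{j-1},\CE_j')$ and $\sHom(\CE_j,\CE_{j+1})$.
It is a subsheaf of both $\CG$ and $\CG'$, with
\begin{equation}\label{eq:quotients}
\begin{aligned}
\CG/\CG''&=i_*\sHom(\CE_{j-1|x},\CL),\\
\CG'/\CG''&=\mathcal{E}xt^1(i_*\CL,\CE_{j+1})=i_*\sHom(\CL',\CE_{j+1|x}).
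\end{aligned}
\end{equation}
Injectivity can be tested at the generic point of $C$. Hence
$\BP\cap\Sec(\CG'')$ and $\BP'\cap\Sec(\CG'')$ are the same scheme $Z$, which
parametrizes the flags
\[
E_1\subset\dots\subset E_{j-1}\subset E_j'\subset E_j\subset E_{j+1}
\subset\dots\subset V.
\]
We give $Z$ the virtual class defined by $\CG''$.

Let $a=(1,j)$, and let $(\varphi_b)$ be a symmetric family that is zero outside
level $j$. The polynomial $\varphi_a$ is invariant under the stabilizer of $a$.
So we may substitute $c_1(\CL^\vee)$ for $z_a$, the Chern roots of $\CK^\vee$
for the other variables of level $j$, and those of $\CE_{l|x}^\vee$ for $\Bz_l$
when $l\ne j$. Denote the resulting class by $\varphi_a(\CL)$. Define
$\varphi_a(\CL')$ in the same way, with $z_a=c_1(\CL'^\vee)$.

\begin{lemma}\label{lem:twoways}
For $G\in\Lambda$ and $\gamma\in H^*(C)$,
\begin{align*}
q_j\int_{[Z]^\vir}x^*\gamma\cdot G(\CE_p)\,\varphi_a(\CL)
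&=\int_{[\HQ_\Bd]^\vir\times[C]}\gamma\cdot G(\CE_p)
\Bigl(\sum_b\varphi_bB_b\Bigr)(\CE),\\
\int_{[Z]^\vir}x^*\gamma\cdot G(\CE'_p)\,\varphi_a(\CL')
&=\int_{[\HQ_{\Bd'}]^\vir\times[C]}\gamma\cdot G(\CE_p)
\Bigl(\sum_b\varphi_bA_b\Bigr)(\CE).
\end{align*}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:compatible} to \eqref{eq:quotients}. Pushing forward from
$Z$ to $\BP$ inserts the Euler class $(-1)^{r_{j-1}}R_{j-1}(z_a)$, and pushing
forward to $\BP'$ inserts $R_{j+1}(z_a)$. These are the numerators in
\eqref{eq:AB}. To push forward along a projective bundle, one divides by the
Euler class of the relative tangent bundle and sums over the choice of the
distinguished Chern root. The Euler classes are $\prod_{b\sim a}(z_b-z_a)$ for
$\BP$ and $\prod_{b\sim a}(z_a-z_b)$ for $\BP'$. These are the denominators in
\eqref{eq:AB}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:relations}}

By linearity we may assume that the family is zero outside one level $j$. We
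compare the two integrands in Lemma~\ref{lem:twoways}. Put $\eta=x^*[p]$ and
$h=c_1(\CL^\vee)$. Then $\eta^2=0$, and $c_1(\CL'^\vee)=h+(2-2g)\eta$ by
\eqref{eq:four}. Therefore
\begin{equation}\label{eq:shift1}
\varphi_a(\CL')=\varphi_a(\CL)+(2-2g)\,\eta\,(\partial_a\varphi_a)(\CL).
\end{equation}
We claim that also
\begin{equation}\label{eq:shift2}
G(\CE_p')=G(\CE_p)+\eta\,(\partial_aG)(\CL).
\end{equation}
Resolving $i_*\CL$ by the ideal of the graph and restricting to $p$ gives
\[
[\CE'_{j|p}]=[\CE_{j|p}]-[\CL]+[\CL\otimes x^*\CO_C(-p)]
\]
in $K$-theory. So the $m$-th power sum of level $j$ changes by
$(h+\eta)^m-h^m=mh^{m-1}\eta$, and those of other levels do not change. This is
\eqref{eq:shift2} for generators of $\Lambda$. Since $[p]$ annihilates
$H^{>0}(C)$, the K\"unneth formula gives
$\eta\,G(\CE_p)=\eta\,G(\CE_x)=\eta\,G(\CL)$. The Leibniz rule now extends
\eqref{eq:shift2} to all of $\Lambda$.

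Multiplying \eqref{eq:shift1} and \eqref{eq:shift2}, we get
\[
G(\CE_p')\,\varphi_a(\CL')-G(\CE_p)\,\varphi_a(\CL)
=\eta\,\bigl(\varphi_a\,\partial_aG+(2-2g)\,G\,\partial_a\varphi_a\bigr)(\CL).
\]
The polynomial on the right again belongs to a symmetric family. Integrate over
$[Z]^\vir$, apply Lemma~\ref{lem:twoways} to each of the three terms, multiply
by $\Bq^{\Bd'}=q_j\Bq^\Bd$, and sum over $\Bd\in\BZ^k$. The result is
\eqref{eq:R2}. If we take $G=1$ and multiply by $\eta$ before integrating, the
right side vanishes and the result is \eqref{eq:R1}.\qed

\section{The Bethe equations}\label{sec:equations}

This section does not involve the curve. Call a solution of \eqref{eq:bethe}
\emph{simple} if the Jacobian matrix is invertible there. Put
\[
N_0=\prod_{j=1}^kr_{j+1}^{r_j},\qquad
N_1=\prod_{j=1}^k\frac{r_{j+1}!}{(r_{j+1}-r_j)!}.
\]
Let $U\subset\BC^n\times(\BC^*)^k$ be the set of parameters for which there are
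$N_0$ distinct simple solutions.

\subsection{The solutions and their ideal}

\begin{lemma}\label{lem:count}
The set $U$ is Zariski open and meets $\{\Beps=0\}$. Over $U$ all solutions are
simple, they form a finite covering space of $U$, and exactly $N_1$ of them are
non-degenerate.
\end{lemma}

\begin{proof}
The equations of level $j$ have degree at most $r_{j+1}$. By B\'ezout's
inequality \cite[Example 12.3.1]{Fu}, the solution set has at most $N_0$
irreducible components. So over $U$ there are no further solutions. By the
implicit function theorem, $U$ is open in the classical topology and the
solutions form a covering of it. Being also constructible, $U$ is Zariski open,
and hence connected. The stabilizer in $W$ is locally constant along a family
of simple solutions, and it is trivial exactly for non-degenerate ones. It
therefore suffices to find one point of $U$ with $\Beps=0$ and count there.

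We use the rescaling of \cite[Section 4.3]{OSX}. Put $\Beps=0$,
$z_{s,j}=t^jy_{s,j}$ and $q_j=t^{jr_{j+1}-(j-1)r_{j-1}}$. After division by
$t^{jr_{j+1}}$, and with $y_{u,k+1}=0$, the equations become
\[
\prod_{u=1}^{r_{j+1}}(y_{s,j}-ty_{u,j+1})
+(-1)^{r_j-r_{j-1}}\prod_{u=1}^{r_{j-1}}(ty_{s,j}-y_{u,j-1})=0.
\]
At $t=0$ they read $y_{s,j}^{r_{j+1}}=(-1)^{r_j-1}\prod_uy_{u,j-1}$. Solving
level by level, each $y_{s,j}$ is an arbitrary $r_{j+1}$-th root of a nonzero
number that does not depend on $s$. This gives $N_0$ solutions, of which $N_1$
are non-degenerate. They are simple, since the Jacobian matrix is triangular
with nonzero diagonal. Hence they persist, with the same stabilizers, for small
$t\ne0$.
\end{proof}

For the rest of this section fix $(\Beps,\Bq)\in U$. Let $S\subset\Spec\Lambda$
be the set of $W$-orbits of non-degenerate solutions; we denote an orbit by any
of its elements. These orbits are free, so the $z_a$ are local holomorphic
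coordinates on $\Spec\Lambda$ at each $\zeta\in S$. By interpolation and
averaging over $W$, elements of $\Lambda$ and symmetric families can be given
arbitrary jets of finite order at one representative of each orbit.

Let $I\subset\Lambda$ be the ideal of all sums $\sum_a\varphi_af_a$ with
$(\varphi_a)$ symmetric.

\begin{lemma}\label{lem:ideal}
The ideal $I$ consists of all elements of $\Lambda$ that vanish on $S$.
\end{lemma}

\begin{proof}
For every $j$ and every $m\ge0$, the ideal contains $\sum_sz_{s,j}^mf_{s,j}$,
which is the coefficient of $X^{-1}$ in the expansion of $X^mP_j(X)/R_j(X)$ at
infinity. So at a zero of $I$ each $R_j$ divides $P_j$, and \eqref{eq:bethe}
holds. If $z_a=z_b$ for two distinct indices of level $j$, then $P_j'(z_a)=0$,
and rows $a$ and $b$ of the Jacobian matrix are equal. This is impossible over
$U$. Hence the zero set of $I$ is $S$.

At $\zeta\in S$ the differential of $\sum_a\varphi_af_a$ is
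$\sum_a\varphi_a(\zeta)\,df_a$. The values $\varphi_a(\zeta)$ are arbitrary,
and the $df_a$ span the cotangent space by \eqref{eq:Jf}. So $\Lambda/I$ is
reduced.
\end{proof}

\subsection{The derivative of the Jacobian}

Recall that $D=\sum_jq_j\,\partial/\partial q_j$. We apply $D$ to functions of
a solution by letting the solution move with $\Bq$.

\begin{lemma}\label{lem:calculus}
Let $\zeta\in S$ and $\psi=\sum_a(z_a-\zeta_a)$. There are holomorphic germs
$\varphi_a$ at $\zeta$ such that
\[
\psi=\sum_a\varphi_af_a\qquad\text{and}\qquad
2\sum_a(B_a\,\partial_a\varphi_a)(\zeta)=-D\log J(\zeta).
\]
\end{lemma}

\begin{proof}
First, $A_a(\zeta)=B_a(\zeta)$ is nonzero. Otherwise some $R_j$ and $R_{j-1}$
would have a common root $\alpha$. Then $P_{j-1}(\alpha)=0$ would force
$R_{j-2}(\alpha)=0$, and so on down to $R_0=1$. So we can define germs
$u_a=\log(A_a/B_a)$ vanishing at $\zeta$. Put $H=(\partial_bu_a)$ and
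$\Pi=\prod_aA_a$. Neither involves $\Bq$. From \eqref{eq:AB} we read off two
facts.
\begin{enumerate}
\item[(i)] The matrix $H$ is symmetric. Indeed, if $b$ is one level above $a$,
then $\partial_bu_a=\partial_au_b=1/(z_b-z_a)$, and the off-diagonal entries
not of this form vanish.
\item[(ii)] We have $\partial_a\log\Pi=\partial_a\log(A_aB_a)$. Indeed, for $a$
of level $j$, the factors of $\Pi$ that contain $z_a$ have product
$\pm R_{j+1}(z_a)R_{j-1}(z_a)\prod_{b\sim a}(z_a-z_b)^{-2}$.
\end{enumerate}

At a solution $df_a=A_a\,du_a$, so $J=\Pi\det H$ by \eqref{eq:Jf}. In
particular the $u_a$ are local coordinates. Replacing $\Bq$ by $e^t\Bq$ moves
the solution to the point where all $u_a$ equal $t$. Thus $D\log J$ is the
derivative of $\log(\Pi\det H)$ along the vector field
\[
v=\sum_b\frac{\partial}{\partial u_b}=\sum_av_a\partial_a,\qquad
v_a=\sum_b\frac{\partial z_a}{\partial u_b}.
\]
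This field preserves the volume form $\bigwedge du_a=\det H\bigwedge dz_a$,
which means that
\begin{equation}\label{eq:divergence}
\sum_a\partial_av_a=-v(\log\det H).
\end{equation}

By (i) the matrix $(\partial z_a/\partial u_b)$ is symmetric, so
$\partial\psi/\partial u_a=v_a$. Hence $\psi=\sum_au_a\chi_a$, where
$\chi_a(u)=\int_0^1v_a(tu)\,dt$. At $\zeta$ we have $\chi_a=v_a$ and
$d\chi_a=\frac12dv_a$. Since $f_a=B_a(e^{u_a}-1)$, the germs
\[
\varphi_a=\frac{\chi_au_a}{f_a}
=\frac{\chi_a}{B_a}\Bigl(1-\frac{u_a}2+O(u_a^2)\Bigr)
\]
are holomorphic, and $\psi=\sum_a\varphi_af_a$. By (ii), at $\zeta$ they satisfy
\[
2B_a\,\partial_a\varphi_a
=\partial_av_a-v_a\,\partial_a(2\log B_a+u_a)
=\partial_av_a-v_a\,\partial_a\log\Pi.
\]
Summing over $a$ and using \eqref{eq:divergence} gives
$-v(\log(\Pi\det H))=-D\log J$.
\end{proof}

\section{Virtual integrals in arbitrary genus}\label{sec:integrals}

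\subsection{The differential equation}

Evaluate $\mu$ and $\nu$ at $(\Beps,\Bq)\in U$. By \eqref{eq:R1} and
Lemma~\ref{lem:ideal}, there are unique numbers $w(\zeta)$ such that
\begin{equation}\label{eq:weights}
\mu(G)=\sum_{\zeta\in S}w(\zeta)\,G(\zeta)\qquad\text{for all }G\in\Lambda.
\end{equation}
They depend holomorphically on the parameters. Indeed, locally on $U$, a fixed
choice of $|S|$ interpolating polynomials $G$ turns \eqref{eq:weights} into an
invertible linear system with holomorphic coefficients.

\begin{proposition}\label{prop:ode}
For every $\zeta\in S$ we have $D\bigl(w(\zeta)J(\zeta)^{1-g}\bigr)=0$.
\end{proposition}

\begin{proof}
View $\nu$ as a linear form on $\Lambda\otimes\Lambda$. We first show that it
depends only on finite jets at the points $(\xi,\xi)$ with $\xi\in S$.

The ideal $\mathfrak d$ of the diagonal is generated by the elements
$1\otimes F-F\otimes1$. The corresponding classes $F(\CE)-F(\CE_p)$ lie in
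$H_T^*(\HQ_\Bd)\otimes H^{>0}(C)$, where any product of three elements is zero.
So $\nu$ vanishes on $\mathfrak d^3$. Next, an element of $I^3$ has the form
$\sum_a\varphi_af_a$ for a symmetric family that vanishes to second order on
$S$. By \eqref{eq:R2} and \eqref{eq:weights}, $\nu$ therefore vanishes on
$\Lambda\otimes I^3$. The zeros of $\mathfrak d^3+\Lambda\otimes I^3$ are the
points $(\xi,\xi)$. By the Nullstellensatz, there is an $\ell\ge2$ such that
$\nu$ kills every element vanishing to order $\ell$ at all of these points.

Choose $G\in\Lambda$ equal to $1$ at $\zeta$ and to $0$ at the other points of
$S$, in both cases to order $\ell$. Take $\psi\in\Lambda$ and $\varphi_a$ from
Lemma~\ref{lem:calculus}, and choose a symmetric family $(\widetilde\varphi_a)$
that agrees with $(\varphi_a)$ to order $\ell$ at $\zeta$. Keeping $G$ fixed
while we differentiate, at the given parameter we have
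\[
Dw(\zeta)=D\mu(G)=\nu(G,\psi)
=\nu\Bigl(G,\sum_a\widetilde\varphi_af_a\Bigr)
=(2-2g)\,w(\zeta)\sum_a(B_a\,\partial_a\varphi_a)(\zeta).
\]
The first equality follows from \eqref{eq:weights}, since $dG=0$ on $S$. The
second holds because $\psi(\CE)$ is $\sum_jc_1(\CE_j^\vee)$ plus a constant, so
that its integral along $C$ is $d_1+\dots+d_k$. The third holds because
$G\otimes(\psi-\sum_a\widetilde\varphi_af_a)$ vanishes to order $\ell$ at every
$(\xi,\xi)$. The fourth is \eqref{eq:R2}, evaluated by \eqref{eq:weights}.
Lemma~\ref{lem:calculus} now gives $Dw=(g-1)\,w\,D\log J$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:equivariant}}

First let $\Bq=0$, and let the $\varepsilon_i$ be distinct. A non-degenerate
solution is then a chain of subsets
\[
\boldsymbol\zeta_1\subset\dots\subset\boldsymbol\zeta_k\subset
\boldsymbol\zeta_{k+1}=\{\varepsilon_1,\dots,\varepsilon_n\},\qquad
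|\boldsymbol\zeta_j|=r_j,
\]
with an ordering of each of $\boldsymbol\zeta_1,\dots,\boldsymbol\zeta_k$.
There are $N_1$ such solutions, and their $W$-orbits correspond to the
$T$-fixed points of $\Fl$. At each of them the matrix $(\partial_bf_a)$ is
triangular, and its determinant is
\[
J(\zeta)=\prod_{j=1}^k\ \prod_{\alpha\in\boldsymbol\zeta_j}\
\prod_{\beta\in\boldsymbol\zeta_{j+1}\setminus\boldsymbol\zeta_j}(\alpha-\beta)\ne0.
\]
This is the Euler class of $T_\Fl$ at the fixed point. Lemma~\ref{lem:degreezero}
and the Atiyah--Bott formula \cite{AB} on $\Fl$ give
\begin{equation}\label{eq:initial}
\mu(G)\big|_{\Bq=0}=\int_\Fl G(\CE_p)\,e(T_\Fl)^g
=\sum_{\text{orbits }\zeta}G(\zeta)\,J(\zeta)^{g-1}.
\end{equation}

By the implicit function theorem, these $N_1$ solutions extend holomorphically
to a small polydisc $\Omega$ centred at our parameter point. They remain
distinct, simple and non-degenerate there. By Lemma~\ref{lem:count}, they are
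all the non-degenerate solutions over $\Omega\cap U$.

Now fix any $(\Beps,\Bq)\in\Omega\cap U$, and write $\zeta(t)$ for these
solutions at $(\Beps,t\Bq)$, where $t\in\BC$ and $|t|\le1$. This parameter lies
in $U$ for all but finitely many $t$, and so for a connected set of $t$. By
Proposition~\ref{prop:ode}, there are constants $c_\zeta$ such that on this set
\[
\mu(G)\big|_{(\Beps,t\Bq)}
=\sum_{\text{orbits }\zeta}c_\zeta\,G(\zeta(t))\,J(\zeta(t))^{g-1}
\qquad\text{for all }G\in\Lambda.
\]
Let $t\to0$ and compare with \eqref{eq:initial}. Since $\Lambda$ separates
orbits, every $c_\zeta$ equals $1$. Each orbit has $r_1!\cdots r_k!$ elements,
so setting $t=1$ proves \eqref{eq:main} on the nonempty open set $\Omega\cap U$.

The left side of \eqref{eq:main} is a polynomial in $(\Beps,\Bq)$, and the
right side is holomorphic on $U$ by Lemma~\ref{lem:count}. As $U$ is connected,
they agree on all of $U$. With Lemma~\ref{lem:trivial}, this proves
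Theorem~\ref{thm:equivariant}. Finally, $U$ meets $\{\Beps=0\}$, where the
equivariant integrals become the ordinary ones. A second application of
Lemma~\ref{lem:trivial} gives Theorem~\ref{thm:main}.\qed

\end{document}
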